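\documentclass[11pt]{article}
\usepackage{mathpazo,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ed}{\mathsf{ed}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\lcs}{\mathsf{lcs}}
\newcommand{\ecc}{\mathsf{ecc}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\HSC}{\ensuremath{\mathsf{HSC}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{Tight Dimension Bounds for 1-Center in $\ell_p$, Ulam and Edit Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The discrete 1-center problem asks which of $n$ given points has the smallest maximum distance to the others. Abboud, Bateni, Cohen-Addad, Karthik C.\,S.\ and Seddighin showed that, under the hitting set conjecture (\HSC), it needs $n^{2-o(1)}$ time in $\ell_p$, Ulam and edit metrics once the dimension or string length $d$ is about $\log n$. We improve this theorem at both ends of the range of $d$, under the same assumption.
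\begin{itemize}
\item \textbf{Small $d$.} Quadratic time is already needed for $d=\omega(1)$ in $\ell_p$ for every $1<p<\infty$, for $d=\omega(\log n/\log\log n)$ in the Ulam metric, and for $d=\omega(\log n/\log\min\{q,\log n\})$ in the edit metric over $q$ letters. These thresholds are optimal for both string metrics and for all integer $p$. The case $p=2$ answers a question of Abboud et al.
\item \textbf{Large $d$.} In the Ulam metric, $(n^2d)^{1-o(1)}$ time is needed for $d=n^{\alpha}$ and every $\alpha>0$. This tight bound was previously derived from Quantified SETH, which has since been refuted, through a four-quantifier variant of Orthogonal Vectors.
\end{itemize}
We also show that our lower bound for short permutations itself implies the hitting set conjecture for universes of polynomial size.
\end{abstract}

\section{Introduction}

A basic way to summarize a data set is to pick one of its members that is not far from any other. For a set $P$ of $n$ points in a metric space, this is the \emph{discrete 1-center} problem. The points may be vectors compared in an $\ell_p$-metric, rankings compared in the Ulam metric, or sequences compared in the edit metric. In each case the problem can be solved by evaluating all $n^2$ distances, and one would like to know when this can be avoided.

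Abboud, Bateni, Cohen-Addad, Karthik C.\,S.\ and Seddighin~\cite{ABCKS23} proved that, under the hitting set conjecture (\HSC), the time $n^{2-o(1)}$ is necessary in all of these metrics. Their reductions need dimension $d=\omega(\log n)$ for $\ell_p$ and Ulam, and slightly more for edit distance. They pass through the Boolean cube, so each coordinate or symbol carries at most one bit. But an integer coordinate can hold many bits, and a permutation of length $d$ holds $\Theta(d\log d)$ bits. The problem might therefore be hard much earlier. Moreover, the bound $n^{2-o(1)}$ does not grow with $d$, whereas the cost of the obvious algorithm does. This leads to two questions.

\begin{center}\emph{In which dimension does 1-center become quadratically hard,\\ and does \HSC\ also account for the cost of long inputs?}\end{center}

\subsection{Our Results}

Our main result lowers the dimension in the theorem of~\cite{ABCKS23}.

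\begin{theorem}[see Theorems~\ref{thm:short}, \ref{thm:edit} and~\ref{thm:lp} for formal statements]\label{thm:main}
Assuming \HSC, the discrete 1-center problem on $n$ points requires $n^{2-o(1)}$ time
\begin{enumerate}
\item in the Ulam metric, for permutations of length $d=\omega(\log n/\log\log n)$;
\item in the edit metric over $q$ letters, for strings of length $d=\omega(\log n/\log\min\{q,\log n\})$;
\item in the $\ell_p$-metric for every real $1<p<\infty$, for points of $\{-n,\dots,n\}^d$ with $d=\omega(1)$.
\end{enumerate}
\end{theorem}

In the Euclidean metric, \cite{ABCKS23} reached dimension $2^{O(\log^*n)}$, but only against algorithms that list all solutions. They asked whether this restriction can be removed. The third item removes it, reaches every superconstant dimension, and covers all $1<p<\infty$. The next theorem shows that the dimensions in Theorem~\ref{thm:main} cannot be lowered further (for integer $p$ in the third item).

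\begin{theorem}[see Theorems~\ref{thm:algstrings} and~\ref{thm:alglp}]\label{thm:easy}
If $\omega(\cdot)$ is replaced by $o(\cdot)$ in the first two items of Theorem~\ref{thm:main}, the problem can be solved in $n^{1+o(1)}$ time. For fixed $d$ and a fixed integer $p\ge2$, the problem in the third item can be solved in $\widetilde O(n^{2-1/(pd)})$ time.
\end{theorem}

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|c|}
\hline
Metric & Known to be hard & Shown hard here & Truly subquadratic\\
\hline
Ulam & $\omega(\log n)$ \cite{ABCKS23} & $\omega\big(\frac{\log n}{\log\log n}\big)$ & $o\big(\frac{\log n}{\log\log n}\big)$\\
Edit, $q$ letters & $\omega(\log n)$ \cite{BDG25} & $\omega\big(\frac{\log n}{\log\min\{q,\log n\}}\big)$ & $o\big(\frac{\log n}{\log\min\{q,\log n\}}\big)$\\
$\ell_p$, $1<p<\infty$ & $\omega(\log n)$ \cite{ABCKS23} & $\omega(1)$ & $O(1)$, for integer $p$\\
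$\ell_0$, $\ell_1$ & $\omega(\log n)$ \cite{ABCKS23} & no improvement possible & $o(\log n)$\\
\hline
\end{tabular}
\caption{The dimension $d$ at which 1-center becomes quadratically hard under \HSC.}
\end{table}

For long permutations, we show that \HSC\ gives the full cost of the obvious $\widetilde O(n^2d)$-time algorithm.

\begin{theorem}[see Theorem~\ref{thm:long}]\label{thm:longinformal}
Assuming \HSC, for every $\alpha>0$ the discrete 1-center problem on $n$ permutations of length $d=n^\alpha$ requires $(n^2d)^{1-o(1)}$ time in the Ulam metric.
\end{theorem}

Together, these theorems settle the Ulam case under a single conjecture. The complexity is $n^{1+o(1)}$ when $d=o(\log n/\log\log n)$. It is $(n^2d)^{1\pm o(1)}$ when $d=n^{o(1)}$ and $d=\omega(\log n/\log\log n)$, and also when $d=n^\alpha$. An assumption of this kind cannot be avoided.

\begin{theorem}[see Theorem~\ref{thm:converse}]\label{thm:converseinformal}
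The first item of Theorem~\ref{thm:main} implies that, for every $\gamma>0$, the hitting set problem on $N$ sets over a universe of size $N^{\gamma}$ requires $N^{2-o(1)}$ time.
\end{theorem}

The main new construction is Lemma~\ref{lem:grid}. It encodes set disjointness on $\Omega(d\log d)$ elements by two permutations of length $d$. Each digit of $\Theta(\log d)$ bits is represented by the location of a single symbol, and all digits are tested against one shared lookup table, laid out as a lattice.

Two gaps remain. The universe in \HSC\ is logarithmic and the one in Theorem~\ref{thm:converseinformal} is polynomial, so we do not obtain an exact equivalence. Also, we have not been able to derive from \HSC\ the $n^{4-o(1)}$ bound of~\cite{ABCKS23} for the edit metric with $d=n$.

\subsection{Related Work}

\paragraph{Metrics on strings.}
Bhattacharya et al.~\cite{BDG25} embedded the Hamming cube isometrically into the binary edit metric at constant rate. This lowers the length in the edit-metric bound of~\cite{ABCKS23} to $\omega(\log n)$, which is the case of bounded $q$ in Theorem~\ref{thm:main}. Our Lemma~\ref{lem:sum} adapts their use of the synchronization strings of Haeupler and Shahrasbi~\cite{HS21}. An embedding of the Hamming metric cannot take us below $\log n$, because 1-center in the Hamming metric is easy there (Remark~\ref{rem:l1}).

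Fischer, Goldenberg, Habib and Karthik C.\,S.~\cite{FGHK25} proved the bound of Theorem~\ref{thm:longinformal} under Quantified SETH, by way of an unbalanced $\exists\forall\exists\exists$ Orthogonal Vectors hypothesis. That hypothesis implies the assumption that our proof uses (Remark~\ref{rem:fghk}).

\paragraph{Low-dimensional geometry.}
Williams~\cite{Wil18} and Chen~\cite{Che20} proved quadratic lower bounds for Euclidean furthest pair in very low dimension. Saha, Xu and Ye~\cite{SXY26} recently reached every superconstant dimension. Our $\ell_p$ bound relies on their encoding lemma. These reductions produce many instances and take their disjunction, which is what led to the listing restriction in~\cite{ABCKS23}. We merge the instances into one and then pass from $\ell_2$ to $\ell_p$.

\paragraph{Hypotheses.}
\HSC\ is due to Abboud, Vassilevska Williams and Wang~\cite{AWW16}. Subexponential algorithms for $k$-SAT were announced in October 2026; see Gaspers~\cite{Gas26} for a proof and the history. They refute Quantified SETH as formulated in~\cite{FGHK25}, since the innermost existential block can now be solved in subexponential time. To our knowledge, neither \HSC\ nor the vector hypotheses of~\cite{ABCKS23,FGHK25} have been refuted.

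\subsection{Organization of the Paper}
Section~\ref{sec:prelim} fixes definitions and basic facts. Section~\ref{sec:lower} proves the lower bounds, Theorems~\ref{thm:main} and~\ref{thm:longinformal}. Section~\ref{sec:alg} gives the algorithms of Theorem~\ref{thm:easy} and proves Theorem~\ref{thm:converseinformal}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, and we work on a word RAM with logarithmic word size.

\begin{definition}[Discrete 1-center]
The input is a list $P$ of at most $n$ points of a metric space with distance $\Delta$. The eccentricity of $x\in P$ is $\ecc(x)=\max_{y\in P}\Delta(x,y)$. The task is to output one point of $P$ of minimum eccentricity.
\end{definition}

In the \emph{hitting set problem} we are given two collections $\cA,\cB$ of $N$ subsets of $[m]$. We must decide whether $\cA$ contains a \emph{hitting set}, that is, a set that meets every member of $\cB$.

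\begin{definition}[\HSC~\cite{AWW16}]
For every $\eps>0$ there is $c>1$ such that the hitting set problem with $m=\lceil c\log N\rceil$ has no $O(N^{2-\eps})$-time algorithm.
\end{definition}

Our reductions are deterministic. The lower bounds therefore extend to randomized algorithms if \HSC\ does.

We write $\lcs(x,y)$ for the length of a longest common subsequence of $x$ and $y$. We write $\ed(x,y)$ for the edit distance with unit-cost insertions, deletions and substitutions, and $\id(x,y)=|x|+|y|-2\lcs(x,y)$ for the distance without substitutions. The Ulam metric on permutations is $\ed$ in~\cite{ABCKS23} and $\id/2$ in~\cite{FGHK25}. Our results hold for both conventions, and for strings $\Delta$ denotes either $\ed$ or $\id$. We use the following standard facts.
\begin{itemize}
\item[(F1)] $\Delta(xx',yy')\le\Delta(x,y)+\Delta(x',y')$. Removing a common prefix or suffix does not change $\Delta$.
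\item[(F2)] $\Delta(x,y)\le|x|+|y|$. If $x$ is a subsequence of $y$, then $\Delta(x,y)=|y|-|x|$.
\item[(F3)] $\max\{|x|,|y|\}-\lcs(x,y)\le\ed(x,y)\le\max\{|x|,|y|\}$.
\item[(F4)] Call a common subsequence $c_1\cdots c_T$ of $x$ and $y$ \emph{cheap} if $x=x_0c_1x_1\cdots c_Tx_T$ and $y=y_0c_1y_1\cdots c_Ty_T$ with $|x_i|\le|y_i|$ for all $i$. If one exists, then $\ed(x,y)\le|y|-T$, by (F1) and (F3).
\end{itemize}
By (F1), an instance can be lengthened by appending the same suffix to all strings, using new symbols in the case of permutations. Vectors can be padded with zeros. So a lower bound for one value of $d$ holds for all larger values.

\section{Exact Lower Bounds for 1-center}\label{sec:lower}

Following~\cite{ABCKS23}, each of our instances consists of a set $F$ of \emph{facilities}, a nonempty set $C$ of \emph{clients}, and one extra point $s$. There is one facility $f_A$ for each candidate $A\in\cA$. We always exhibit a radius $\rho$ with three properties.
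\begin{itemize}
\item[(R1)] The facility $f_A$ is within distance $\rho$ of all clients if and only if $A$ is a hitting set.
\item[(R2)] Any two points of $F\cup\{s\}$ are within distance $\rho$.
\item[(R3)] Every client is at distance more than $\rho$ from $s$.
\end{itemize}
Then the points of eccentricity at most $\rho$ are exactly the facilities of hitting sets. To solve the hitting set instance, we compute an optimal center and check, in $O(Nm)$ time, whether it is the facility of a hitting set. It would equally suffice to know whether the optimum is at most $\rho$.

Sections~\ref{sec:short} and~\ref{sec:long} treat short and long permutations, Section~\ref{sec:edit} the edit metric, and Section~\ref{sec:lp} the $\ell_p$-metrics.

\subsection{Subquadratic Lower Bound when $d=\omega(\log n/\log\log n)$ in the Ulam metric}\label{sec:short}

\begin{theorem}[Hardness for short permutations]\label{thm:short}
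Assuming \HSC, for every $\eps>0$ there is $c>1$ such that no $O(n^{2-\eps})$-time algorithm solves the discrete 1-center problem in the Ulam metric for $n$ permutations of length $\lceil c\log n/\log\log n\rceil$.
\end{theorem}

It is convenient to work first with strings of unequal lengths.

\begin{definition}[Gadget]
A \emph{gadget of size $G$} for a relation $\mathcal R\subseteq\mathcal X\times\mathcal Y$ consists of an alphabet $\Gamma$ of size $G$, integers $1\le T\le L_1\le L_2\le G$, and strings $\sigma_x\in\Gamma^{L_1}$ $(x\in\mathcal X)$ and $\tau_y\in\Gamma^{L_2}$ $(y\in\mathcal Y)$ without repeated symbols, such that
\[
(x,y)\in\mathcal R\ \Rightarrow\ \ed(\sigma_x,\tau_y)\le L_2-T,
\qquad
(x,y)\notin\mathcal R\ \Rightarrow\ \lcs(\sigma_x,\tau_y)\le T-1 .
\]
\end{definition}

\begin{lemma}[Lattice gadget]\label{lem:grid}
Let $k\ge1$ and $\ell\ge4^k$ be integers. The relation $A\cap B\ne\emptyset$ on subsets of $[k\ell]$ has a gadget of size $O(\ell)$, whose strings can be computed in $\poly(\ell)$ time. Moreover, $\ed(\sigma_A,\tau_B)=L_2-T+1$ whenever $A\cap B=\emptyset$.
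\end{lemma}

\begin{proof}
Put $Q=2^k$, $K=2Q$ and $h=\lceil\ell/Q\rceil$. Cut the universe into $\ell$ parts of size $k$. Then $A$ and $B$ become sequences of \emph{digits} $A_1,\dots,A_\ell$ and $B_1,\dots,B_\ell$, each a subset of $[k]$. We identify subsets of $[k]$ with the integers $0,\dots,Q-1$.

Partition $[\ell]$ into possibly empty groups $I_0,\dots,I_{K-1}$ of size at most $h$, so that $A_j$ takes a single value $\lambda_u$ on each group $I_u$. This is possible: if the digit $v$ occurs $\ell_v$ times, we need $\sum_v\lceil\ell_v/h\rceil\le\ell/h+Q\le K$ groups. Let $\lambda_u=\emptyset$ for empty groups, and let $u(j)$ be the index of the group containing $j$. The partition depends only on $A$.

\paragraph{Construction.}
Consider the lattice
\[
\Lambda=\{(X,Y)\in\{0,\dots,9K\}^2:\ 3\text{ divides }X+Y\}.
\]
The point $(X,Y)$ has \emph{column} $X$, \emph{row} $Y$ and \emph{level} $(X+Y)/3\in\{0,\dots,6K\}$. For $0\le u<K$ and $0\le v<Q$, let
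\[
z(u,v)=(3K+3u,\ 3K+3v)\in\Lambda .
\]
Call $z(u,v)$ \emph{marked} if $\lambda_u\cap v\ne\emptyset$. All other lattice points are unmarked. The marking depends only on $A$.

The alphabet consists of the lattice points, $\ell$ \emph{items} $1,\dots,\ell$, and padding symbols. The \emph{position} of a lattice point is the point itself. The position of item $j$ is $z(u(j),B_j)$. Its column depends only on $A$ and its row only on $B$. Since $\lambda_{u(j)}=A_j$,
\begin{equation}\label{eq:marked}
\text{the position of item $j$ is marked}\iff A_j\cap B_j\ne\emptyset .
\end{equation}

The string $\sigma_A$ lists the columns $X=0,\dots,9K$ in order. Column $X$ is written as
\[
(\text{its marked lattice points})\ (\text{its items, increasing})\ (\text{its unmarked lattice points}).
\]
A column has at most $3K+1+h$ symbols. Let $w=3(3K+1+h)$. A \emph{pad} is a string of $w$ padding symbols, and different pads use different symbols. The string $\tau_B$ lists the rows $Y=0,\dots,9K$ in order and ends with one more pad. Row $Y$ is written as
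\[
(\text{pad})\ (\text{its lattice points})\ (\text{pad})\ (\text{its items, decreasing}).
\]
Orders that are not specified are arbitrary. We have $L_1=|\Lambda|+\ell$ and
\[
G=L_2=L_1+(18K+3)w=O(K^2+Kh+\ell)=O(\ell).
\]
We set $T=6K+2$.

\paragraph{Upper bound for disjoint sets.}
Suppose $A\cap B=\emptyset$. A common subsequence consists of lattice points and items. Along it, both the column and the row of the position are nondecreasing. So two of its symbols with the same level have the same position.

Two distinct symbols with the same position are either two items, or an item and a lattice point. In the latter case the lattice point is unmarked, by~\eqref{eq:marked}. In both cases the two symbols occur in opposite orders in $\sigma_A$ and $\tau_B$. A common subsequence therefore has at most one symbol per level, and $\lcs(\sigma_A,\tau_B)\le6K+1=T-1$.

\paragraph{Cheap subsequences.}
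A \emph{path} goes from $(0,0)$ to $(9K,9K)$ using $3K$ steps $(2,1)$ and $3K$ steps $(1,2)$. Its $6K+1$ points lie in $\Lambda$ and increase strictly in both coordinates, so they form a common subsequence. Every point $z(u,v)$ lies on some path. Indeed,
\[
z(u,v)=(K+2u-v)\cdot(2,1)+(K+2v-u)\cdot(1,2),
\]
and both coefficients are between $0$ and $3K$.

If $A_j\cap B_j\ne\emptyset$, take a path through the position of item $j$. That lattice point is marked, so it precedes $j$ in both strings. The next point of the path has a larger column and a larger row, so it follows $j$ in both strings. Inserting $j$ thus gives a common subsequence of length $T$.

All these subsequences are cheap. In $\sigma_A$, each gap (including the first and the last) lies within three consecutive columns, so it has at most $w$ symbols. In $\tau_B$, each gap contains a whole pad. By (F4), $\ed(\sigma_A,\tau_B)\le L_2-T$ if $A\cap B\neq\emptyset$, and $\ed(\sigma_A,\tau_B)\le L_2-T+1$ always. For disjoint sets the last bound is an equality, by (F3) and the upper bound on $\lcs$.
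\end{proof}

The next lemma turns any gadget into permutations of a common alphabet.

\begin{lemma}[From gadgets to permutations]\label{lem:perm}
Given a gadget of size $G$ for $\mathcal R$ and $\Delta\in\{\ed,\id\}$, there are permutations $f_x,g_y,s$ of an alphabet of size $20G$ and an integer $\rho$ with the following properties.
\begin{enumerate}
\item $\Delta(f_x,g_y)\le\rho$ if and only if $(x,y)\in\mathcal R$. For $\Delta=\ed$, we have more precisely $\ed(f_x,g_y)-\rho=\ed(\sigma_x,\tau_y)-(L_2-T)$.
\item Any two of the permutations $f_x$ and $s$ are within distance $\rho$, and so are any two of the $g_y$.
\item $\Delta(s,g_y)>\rho$ for all $y$.
\end{enumerate}
The permutations $f_x$ and $g_y$ are computed from $\sigma_x$ and $\tau_y$, respectively, in $O(G)$ time.
\end{lemma}

\begin{proof}
For a string $\sigma$ over $\Gamma$, let $\overline\sigma$ list the symbols of $\Gamma$ that do not occur in $\sigma$. Let $U,W,Z,Z'$ be strings of $G$, $2G$, $8G$ and $8G$ new distinct symbols. Let $\sigma_*$ be any one of the strings $\sigma_x$. Define
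\[
f_x=U\,Z\,\sigma_x\,Z'\,\overline{\sigma_x}\,W,\qquad
g_y=U\,W\,\overline{\tau_y}\,Z\,\tau_y\,Z',\qquad
s=Z\,\sigma_*\,Z'\,\overline{\sigma_*}\,W\,U .
\]

\begin{claim}\label{cl:anchor}
Let $a=a_0Za_1Z'a_2$ and $b=b_0Zb_1Z'b_2$ have no repeated symbols. If $\sum_i\Delta(a_i,b_i)\le8G$, then $\Delta(a,b)=\sum_i\Delta(a_i,b_i)$.
\end{claim}

The upper bound in the claim is (F1). An alignment that matches no symbol of $Z$, or no symbol of $Z'$, costs at least $8G$. Any other alignment matches some symbol of $Z$ and some symbol of $Z'$ to their unique copies. Cut it at these two symbols. After common prefixes and suffixes are removed, the three pieces are the pairs $(a_i,b_i)$. The lower bound then follows from (F1).

Put $\kappa=6G-L_1-L_2\ge4G$. By (F2), the three terms for $f_x$ and $g_y$ are $3G-L_2$, $\Delta(\sigma_x,\tau_y)$ and $3G-L_1$. For $s$ and $g_y$ they are $4G-L_2$, $\Delta(\sigma_*,\tau_y)$ and $4G-L_1$. Both sums are at most $8G$, so
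\[
\Delta(f_x,g_y)=\kappa+\Delta(\sigma_x,\tau_y),\qquad \Delta(s,g_y)\ge\kappa+2G .
\]
Let $\theta=L_2-T$ if $\Delta=\ed$, and $\theta=L_1+L_2-2T$ if $\Delta=\id$. Then $0\le\theta<2G$. Set $\rho=\kappa+\theta$. This gives item~3.

If $(x,y)\in\mathcal R$, then $\ed(\sigma_x,\tau_y)\le L_2-T$, and so $\lcs(\sigma_x,\tau_y)\ge T$ by (F3). Hence $\Delta(\sigma_x,\tau_y)\le\theta$ for either distance. If $(x,y)\notin\mathcal R$, then $\lcs(\sigma_x,\tau_y)\le T-1$, so $\Delta(\sigma_x,\tau_y)>\theta$ for either distance. This gives item~1.

Finally, (F1) and (F2) give $\Delta(f_x,f_{x'})\le2G$, $\Delta(g_y,g_{y'})\le2G$ and $\Delta(f_x,s)\le4G$. All of these are at most $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
We may assume $\eps<1$. Take a hitting set instance with $m=\lceil c'\log N\rceil$, where $c'$ is given by \HSC\ for $\eps$. Let $k=\lfloor(\log m)/4\rfloor$ and $\ell=\lceil m/k\rceil$. For large $N$ we have $k\ge1$ and $\ell\ge\sqrt m\ge4^k$. View the sets as subsets of $[k\ell]$ and apply Lemmas~\ref{lem:grid} and~\ref{lem:perm}.

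The facilities $f_A$ $(A\in\cA)$, the clients $g_B$ $(B\in\cB)$ and the point $s$ satisfy (R1)--(R3). They are $n=2N+1$ permutations of length $O(m/\log m)=O(c'\log n/\log\log n)$, computed in $\widetilde O(N)$ time. An $O(n^{2-\eps})$-time algorithm for them would contradict \HSC.
\end{proof}

\begin{remark}
The same permutations show that computing the Ulam distance of two permutations of length $d$ takes $\Theta(d\log d)$ bits of randomized communication, by the lower bound for disjointness~\cite{KS92}. Without the point $s$, they also give Theorem~\ref{thm:short} for the Ulam diameter, under the Orthogonal Vectors Hypothesis.
\end{remark}

\subsection{Tight Lower Bound when $d=n^{\alpha}$ in the Ulam metric}\label{sec:long}

The reduction of~\cite{FGHK25} uses the length of the permutations to simulate two more existential quantifiers. We use it to enlarge the universal quantifier instead: each client tests many sets of $\cB$ at once.

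\begin{theorem}[Hardness for long permutations]\label{thm:long}
Assuming \HSC, for all $\alpha,\eps>0$ no $O((n^2d)^{1-\eps})$-time algorithm solves the discrete 1-center problem in the Ulam metric for $n$ permutations of length $d=\lceil n^\alpha\rceil$. It suffices to assume hardness of the hitting set problem for $m=N^{o(1)}$.
\end{theorem}

\begin{proof}
We first build a gadget for the relation ``$A$ meets each of $B_1,\dots,B_t$'', where all sets are subsets of $[m]$. It uses the standard device of listing two sets in opposite orders. The alphabet has symbols $(i,e)$, $(i,e)'$ and $(i,e)''$ for $i\in[t]$ and $e\in[m]$. It also has the symbols of $t+1$ pads, each of length $2m$. Its size is $G\le7mt$.

The string $\sigma_A$ consists of $t$ blocks. Block $i$ runs through $e=1,\dots,m$ and writes $(i,e)$ if $e\in A$ and $(i,e)'$ otherwise. The string $\tau=\tau_{(B_1,\dots,B_t)}$ also has $t$ blocks, with a pad before each block and after the last. Its block $i$ runs through $e=m,\dots,1$ and writes $(i,e)$ if $e\in B_i$ and $(i,e)''$ otherwise.

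A common subsequence has at most one symbol from block $i$, and none if $A\cap B_i=\emptyset$. So $\lcs(\sigma_A,\tau)\le t-1$ when the relation fails. When it holds, choose one common symbol from each block. Each gap has fewer than $2m$ symbols in $\sigma_A$ and contains a pad in $\tau$. The subsequence is therefore cheap, and $\ed(\sigma_A,\tau)\le|\tau|-t$. This is a gadget with $T=t$, and Lemma~\ref{lem:perm} turns it into permutations of length at most $140mt$.

Now take a hitting set instance with $m=N^{o(1)}$, and put
\[
n=\big\lceil(1000Nm)^{1/(1+\alpha)}\big\rceil,\qquad d=\lceil n^\alpha\rceil,\qquad t=\Big\lfloor\frac d{140m}\Big\rfloor,\qquad n'=\Big\lfloor\frac{n-1}2\Big\rfloor .
\]
For large $N$ we have $t\ge d/(280m)$ and $n'\ge n/3$, and hence $n't\ge N$. Also $n\le N\le nd=N^{1+o(1)}$.

Arrange $\cB$ into $n'$ tuples of $t$ sets, repeating sets if necessary, and create one client per tuple. Split $\cA$ into $O(N/n)$ batches of at most $n'$ sets. For each batch, its facilities together with all the clients and $s$ form an instance with at most $n$ points that satisfies (R1)--(R3). We pad the permutations to length $d$. There is a hitting set if and only if some batch contains one.

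Building an instance and checking its answer takes $O(nd)$ time. With the assumed algorithm, the total time is
\[
O(N/n)\cdot\big((n^2d)^{1-\eps}+nd\big)\le N^{2+o(1)}\big(N^{-\eps}+N^{-1/(1+\alpha)}\big).
\]
The saving in the exponent depends only on $\alpha$ and $\eps$, which contradicts \HSC.
\end{proof}

\begin{remark}\label{rem:fghk}
The hypothesis of~\cite{FGHK25} concerns four collections $\cA,\cB,\mathcal C,\mathcal E$ of polynomially related sizes, over a universe of subpolynomial size. It says that brute force is essentially optimal for deciding $\exists A\,\forall B\,\exists C\,\exists E:\ A\cap B\cap C\cap E=\emptyset$. Take $|\cB|=|\mathcal C||\mathcal E|$. For each fixed $A$, the rest of the sentence is the negation of a hitting set instance on the sets $A\cap B$ and $C\cap E$. So their hypothesis implies the assumption in the last sentence of Theorem~\ref{thm:long}.
\end{remark}

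\subsection{Subquadratic Lower Bounds for every alphabet size in the Edit metric}\label{sec:edit}

\begin{theorem}[Hardness in the edit metric]\label{thm:edit}
Let $q=q(n)\ge2$ be nondecreasing and computable in $O(n)$ time. Assuming \HSC, for every $\eps>0$ there is $c>1$ such that no $O(n^{2-\eps})$-time algorithm solves the discrete 1-center problem in the edit metric for $n$ strings of length $\lceil c\log n/\log\min\{q,\log n\}\rceil$ over $q$ letters.
\end{theorem}

We concatenate many small lattice gadgets over the same alphabet. The following lemma keeps them from interacting. Its proof extends the argument of~\cite{BDG25} from single letters to blocks.

\begin{lemma}\label{lem:sum}
There is a constant $q_1$ with the following property. For every alphabet $\Sigma$ and all $r,D\ge1$, there is a $\poly(rD)$-time map $\eta$ from $(\Sigma^D)^r$ to strings of a common length at most $5rD$ over $|\Sigma|+q_1$ letters, such that
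\[
\ed\big(\eta(x_1,\dots,x_r),\eta(y_1,\dots,y_r)\big)=\sum_{i=1}^r\ed(x_i,y_i).
\]
\end{lemma}

\begin{proof}
A string $S$ is a \emph{$\frac14$-synchronization string} if any two adjacent nonempty substrings $S',S''$ satisfy $\lcs(S',S'')<(|S'|+|S''|)/8$. Such strings of every length, over a constant number $q_1$ of letters, can be constructed deterministically in polynomial time~\cite[Corollary~4.4.1]{CHLSW19}.

We recall a property from~\cite{HS21}. Consider an order-preserving matching of equal letters between a substring of $S$ of length $u$ and itself, in which no position is matched to itself. Then it has at most $u/2$ pairs. To see this, group the pairs $(i,j)$ with $i<j$ greedily. A group starts with the first unused pair $(i_1,j_1)$ and contains all later such pairs with $i<j_1$. If its last pair is $(i_2,j_2)$, the group is a common subsequence of the adjacent substrings at positions $[i_1,j_1)$ and $[j_1,j_2]$. Over all groups, the intervals of the first kind are disjoint, and so are those of the second kind. Hence there are at most $2u/8$ pairs with $i<j$. The same holds for $i>j$.

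Let $S=S_1\cdots S_{r-1}$ be a $\frac14$-synchronization string over new letters, with $|S_i|=4D$. Define
\[
\eta(x_1,\dots,x_r)=x_1S_1x_2S_2\cdots S_{r-1}x_r .
\]
The upper bound on the distance is (F1). For the lower bound, cut an optimal alignment at every position of $S$ that is matched to itself. Each piece occupies the same positions in both strings. It contains some number $t$ of whole blocks, and $u$ consecutive letters of $S$.

If $t=1$, the piece costs at least the distance between its two blocks, by (F1). If $t\ge2$, then $u\ge4D(t-1)\ge2Dt$. Letters of $S$ can be matched only to letters of $S$, so at least $u/2\ge Dt$ of them are unmatched in the first string. The piece thus costs at least $Dt$. By (F3), this is at least the sum of the distances of its $t$ pairs of blocks. Summing over the pieces proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edit}]
If $q$ is bounded, the statement follows from the \HSC\ lower bound of~\cite{BDG25} for binary strings of length $c\log n$. So assume $q\to\infty$ and $\eps<1$. Take a hitting set instance with $m=\lceil c'\log N\rceil$, where $c'$ is given by \HSC\ for $\eps$, and let $n=2N+1$.

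Lemmas~\ref{lem:grid} and~\ref{lem:perm} with $\ell=4^k$ encode subsets of $[k4^k]$ by permutations of length $D\le C_04^k$, for an absolute constant $C_0$. Let $k\ge1$ be the largest integer with $C_04^k+q_1\le q$ and $k4^k\le m$. It exists for large $N$, and $k=\Omega(\log\min\{q,\log n\})$.

Cut the universe into $r=\lceil m/(k4^k)\rceil$ segments of at most $k4^k$ elements, and write $A^i$ for the part of $A$ in segment $i$. Take the facilities $\eta(f_{A^1},\dots,f_{A^r})$, the clients $\eta(g_{B^1},\dots,g_{B^r})$ and the extra point $\eta(s,\dots,s)$. They use at most $q$ letters and have length at most $5rD=O(m/k)$.

By the last sentence of Lemma~\ref{lem:grid} and item~1 of Lemma~\ref{lem:perm}, $\ed(f_{A^i},g_{B^i})$ equals $\rho+1$ if $A^i\cap B^i=\emptyset$, and is at most $\rho$ otherwise. By Lemma~\ref{lem:sum}, a facility and a client are therefore within distance $\rho^*=r(\rho+1)-1$ exactly when $A\cap B\ne\emptyset$. The distances in (R2) are at most $r\rho\le\rho^*$, and those in (R3) are at least $r(\rho+1)$. So (R1)--(R3) hold with radius $\rho^*$. The instance is built in $\widetilde O(N)$ time, and the theorem follows.
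\end{proof}

\subsection{Subquadratic Lower Bounds when $d=\omega(1)$ in $\ell_p$-metrics}\label{sec:lp}

\begin{theorem}[Hardness in constant dimension]\label{thm:lp}
Assuming \HSC, for every $\eps>0$ there is a constant $d$ such that the following holds for every real $1<p<\infty$. No $O(n^{2-\eps})$-time algorithm solves the discrete 1-center problem in the $\ell_p$-metric for $n$ points of $\{-n,\dots,n\}^d$.
\end{theorem}

The proof uses the following result.

\begin{lemma}[{Saha, Xu and Ye~\cite[Lemma~3.1]{SXY26}}]\label{lem:sxy}
There are absolute constants $K_0,L_0,w_0$ such that the following holds for all integers $b\ge1$ and $L\ge L_0$, with $J=\lceil L^{K_0b\sqrt L}\rceil$. There are maps $\mu,\nu:\{0,1\}^b\to\{0,\dots,J-1\}^{w_0}$ and a set $V_0\subseteq\{0,\dots,J\}$ with this property. For all $x,y\in\{0,1\}^{bL}$, cut into blocks $x_i,y_i$ of $b$ bits, the sum $\sum_{i=1}^L\langle\mu(x_i),\nu(y_i)\rangle$ is at most $J$, and it lies in $V_0$ if and only if $\langle x,y\rangle=0$.
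\end{lemma}

This lemma asserts existence only. For completeness we derive an effective form, using Chen's Chinese remainder method~\cite{Che20}.

\begin{lemma}\label{lem:uniform}
For all $c,\delta>0$ there is a constant $D$ such that the following holds for large $N$ and $m=\lceil c\log N\rceil$. In $N^{2\delta+o(1)}$ time one can construct an integer $M\le N^\delta$, a set $V\subseteq\{0,\dots,DM^2\}$, and maps $\varphi,\psi$ from subsets of $[m]$ to $\{0,\dots,M-1\}^D$, such that
\[
A\cap B=\emptyset\iff\langle\varphi(A),\psi(B)\rangle\in V .
\]
The maps can be evaluated in $N^{o(1)}$ time.
\end{lemma}

\begin{proof}
We may assume $K_0\ge1$. Let $L\ge\max\{L_0,16\}$ be a constant to be fixed below, and let $b=\lceil\frac12\log\log N\rceil$. Then $\log^2N\le J\le(\log N)^{O(1)}$. There are at most $J^{2w_02^b}=N^{o(1)}$ candidates for the pair $(\mu,\nu)$, and each can be tested on all $4^{bL}=(\log N)^{O(1)}$ pairs $x,y$. So exhaustive search finds $\mu,\nu,V_0$ as in Lemma~\ref{lem:sxy} in $N^{o(1)}$ time.

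Cut the characteristic vectors into $r=\lceil m/(bL)\rceil$ segments of $L$ blocks each, padding with zeros. By the prime number theorem, we can choose distinct primes $\pi_1,\dots,\pi_r\in(J,2J]$. Their product $M$ satisfies
\[
\log M\le r\log(2J)=O\big(m\log L/\sqrt L\big),
\]
so $M\le N^\delta$ once $L$ is large enough in terms of $c$ and $\delta$.

Let $D=w_0L$. Define $\varphi(A)\in\{0,\dots,M-1\}^D$ by requiring, for each $j$, that it be congruent modulo $\pi_j$ to $(\mu(x_1),\dots,\mu(x_L))$, where $x$ is the $j$th segment of $A$. Define $\psi(B)$ in the same way from $\nu$. Since $\pi_j>J$, the remainder of $\langle\varphi(A),\psi(B)\rangle$ modulo $\pi_j$ is exactly the sum in Lemma~\ref{lem:sxy} for the $j$th segments. Let $V$ consist of the $t\in\{0,\dots,DM^2\}$ whose remainders modulo all the $\pi_j$ lie in $V_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
We may assume $\eps\le1$. Let $c$ be given by \HSC\ for $\eps/2$, and apply Lemma~\ref{lem:uniform} with $\delta=\eps/16$. A set $A$ is a hitting set if and only if
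\[
\langle\varphi(A),\psi(B)\rangle\ne t\quad\text{for all }B\in\cB\text{ and all }t\in V .
\]
The quantifier on $t$ is universal, like the one on $B$. We therefore create one client for each pair $(B,t)$, and keep the facilities independent of $t$.

\paragraph{Euclidean distances.}
Let $\hat A=(\varphi(A),1)$ and $\hat B_t=(\psi(B),-t)$. As in~\cite{Wil18}, we pass to tensor squares:
\[
\langle\hat A\otimes\hat A,\ \hat B_t\otimes\hat B_t\rangle=\big(\langle\varphi(A),\psi(B)\rangle-t\big)^2 .
\]
Both tensor squares have squared norm at most $H=4D^4M^8$. By Lagrange's four-square theorem, we can append eight integer coordinates to each so that its squared norm becomes exactly $H$. We use only the first four new coordinates on the side of $\cA$, and only the last four on the side of $\cB$. A table of four-square representations takes $O(H^2)=O(N)$ time to build.

This gives vectors $u_A,v_{B,t}\in\mathbb Z^E$, where $E=(D+1)^2+8$, with
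\[
\|u_A-v_{B,t}\|_2^2=2H-2\big(\langle\varphi(A),\psi(B)\rangle-t\big)^2 .
\]
If $A$ is a hitting set, all these values are at most $2H-2$. Otherwise one of them equals $2H$.

\paragraph{Passing to $\ell_p$.}
Let $R=K_pH$, where $K_p\ge16$ is a large even integer depending only on $p$. Let $\mathbf 1$ be the all-ones vector of $\mathbb Z^E$. In dimension $d=2E$, define
\[
f_A=(R\mathbf 1+u_A,\ R\mathbf 1-u_A),\qquad g_{B,t}=(v_{B,t},\,-v_{B,t}),\qquad s=\tfrac{3R}2(\mathbf 1,\mathbf 1).
\]
All coordinates of $u_A$ and $v_{B,t}$ have absolute value at most $\sqrt H\le R/16$. For $|\xi|\le1/2$, Taylor's theorem gives
\[
(1+\xi)^p+(1-\xi)^p=2+p(p-1)\xi^2+O_p(\xi^4).
\]
With $z=u_A-v_{B,t}$, it follows that
\[
\|f_A-g_{B,t}\|_p^p=\sum_{i=1}^E\big((R+z_i)^p+(R-z_i)^p\big)=2ER^p+p(p-1)R^{p-2}\big(\|z\|_2^2+e\big).
\]
Here $|e|=O_p(\|z\|_2^4/R^2)=O_p(1/K_p^2)$, so $|e|\le1/2$ for large $K_p$. Define $\rho>0$ by
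\[
\rho^p=2ER^p+p(p-1)R^{p-2}(2H-1).
\]
Since $p(p-1)>0$, property (R1) holds.

For large $K_p$ we also have $2ER^p\le\rho^p<2E(5R/4)^p$. Two points of $F\cup\{s\}$ differ by less than $R$ in every coordinate, which gives (R2). A client differs from $s$ by more than $5R/4$ in every coordinate, which gives (R3).

The instance has $n=N+N|V|+1=O(N^{1+2\delta})$ points and is built in $N^{1+2\delta+o(1)}$ time. Its coordinates are $O(H)=O(\sqrt N)$, so they are at most $n$ in absolute value for large $N$. Since $(1+2\delta)(2-\eps)\le2-\eps/2$, an $O(n^{2-\eps})$-time algorithm would contradict \HSC.
\end{proof}

\section{Algorithms for 1-center in Low Dimension}\label{sec:alg}

This section shows that neither the dimensions nor the assumption in Theorem~\ref{thm:main} can be weakened by much. The two algorithms use standard tools.

\begin{theorem}\label{thm:algstrings}
For $\Delta\in\{\ed,\id\}$, the discrete 1-center of $n$ strings of length $d$ over $q$ letters can be found in time
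\[
\min\{n+q^{2d},\ n(d+1)^{2d}\}\cdot\poly(d,\log n).
\]
This is $n^{1+o(1)}$ when $d=o(\log n/\log\min\{q,\log n\})$. In particular, it is $n^{1+o(1)}$ for permutations of length $o(\log n/\log\log n)$.
\end{theorem}

\begin{proof}
For the first bound, remove duplicates and compute all distances among the at most $q^d$ remaining strings.

For the second bound, let $*$ be a new symbol. For a word $w$ of length $d$, let $M(w)$ be the number of $y\in P$ that agree with $w$ wherever $w$ is not $*$. We can look up $M(w)$ in a sorted table of the $2^dn$ words obtained by replacing some letters of an input string by $*$.

Fix $x\in P$, and let $\Sigma_x$ be its set of at most $d$ letters. The \emph{shadow} of $y$ is obtained by replacing every letter outside $\Sigma_x$ by $*$. This does not change the distance to $x$. The word $w\in(\Sigma_x\cup\{*\})^d$ is the shadow of exactly
\[
\sum_{y\in P}\ \prod_{i:\,w_i\ne*}\mathbf 1[y_i=w_i]\prod_{i:\,w_i=*}\Big(1-\sum_{a\in\Sigma_x}\mathbf 1[y_i=a]\Big)
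\]
input strings. Expanding the last product writes this count as a signed sum of at most $(d+1)^d$ values of $M$. We can thus find which of the at most $(d+1)^d$ possible shadows occur. Then $\ecc(x)$ is the largest distance from $x$ to one of them.

For the last assertions, use the first bound if $q\le\log n$ and the second otherwise.
\end{proof}

\begin{remark}\label{rem:l1}
In the Hamming metric it is enough to record the set of positions where $y$ agrees with $x$. The same argument then takes $4^dn\cdot\poly(d,\log n)$ time over any alphabet. For $\ell_1$, an $O(4^dn)$-time algorithm is given in~\cite{ABCKS23}. So for $p\in\{0,1\}$, the dimension $\omega(\log n)$ of~\cite{ABCKS23} is already optimal.
\end{remark}

\begin{theorem}\label{thm:alglp}
For fixed integers $p\ge2$ and $d\ge1$, the discrete 1-center of $n$ points of $\{-n,\dots,n\}^d$ in the $\ell_p$-metric can be found in $\widetilde O(n^{2-1/(pd)})$ time.
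\end{theorem}

\begin{proof}
Lift each $y\in P$ to $(y_i^j)_{i\in[d],j\in[p]}\in\mathbb Z^{pd}$. After $O(n\log n)$ preprocessing, halfspace range queries on the lifted points take $\widetilde O(n^{1-1/(pd)})$ time~\cite{Mat92}. We have
\[
\|x-y\|_p^p=\max_{\chi\in\{\pm1\}^d}\sum_i\chi_i(x_i-y_i)^p ,
\]
and for fixed $x$ and $\chi$ the sum is an affine function of the lift of $y$. So $2^d$ queries decide whether $\ecc(x)^p$ exceeds a given integer. A binary search finds $\ecc(x)^p$ with $O(\log n)$ such tests.
\end{proof}

Finally, we reduce 1-center for short permutations back to the hitting set problem. The reduction guesses a short transcript and checks it locally, in the manner of Chen and Williams~\cite{CW19}.

\begin{theorem}\label{thm:converse}
Suppose that, for some $\gamma>0$ and $0<\eps<1$, the hitting set problem with $m\le N^\gamma$ can be solved in $O(N^{2-\eps})$ time. Then, for every $c$, the discrete 1-center of $n$ permutations of $[d]$ with $d\le\lceil c\log n/\log\log n\rceil$ can be found in $n^{2-\eps+o(1)}$ time.
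\end{theorem}

\begin{proof}
Let $k=\lceil\sqrt{\log\log n}\,\rceil$. Cut every $x\in P$ at the same places into pieces $x^1,\dots,x^k$ of length at most $\lceil d/k\rceil$. For $x,y\in P$, consider the vectors $R_0,\dots,R_k$ given by
\[
R_i[j]=\Delta(x^1\cdots x^i,\ y_1\cdots y_j),\qquad 0\le j\le d .
\]
The usual dynamic program computes $R_i$ from $R_{i-1}$, $x^i$ and $y$. Write this step as $R_i=\Phi_y(R_{i-1},x^i)$.

The vector $R_0$ and the entries $R_i[0]$ do not depend on $x$ or $y$, and adjacent entries of each $R_i$ differ by at most one. Call any sequence $\omega=(R_0,\dots,R_k)$ of integer vectors obeying these constraints a \emph{transcript}. There are at most $3^{kd}=n^{o(1)}$ transcripts.

The universe consists of the pairs $(i,w)$, where $i\in[k]$ and $w$ is a word over $[d]$ of the length of the $i$th piece. It has at most $kd^{\lceil d/k\rceil}=n^{o(1)}$ elements. Fix a radius $\rho$. For $x,y\in P$ and each transcript $\omega$ with $R_k[d]>\rho$, let
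\[
A_x=\{(i,x^i):i\in[k]\},\qquad B_{y,\omega}=\{(i,w):\Phi_y(R_{i-1},w)\ne R_i\}.
\]
By induction on $i$, these two sets are disjoint exactly when $\omega$ is the true transcript of $x$ and $y$. Hence $A_x$ meets every $B_{y,\omega}$ if and only if $\ecc(x)\le\rho$.

After repeating sets to equalize the two sides, this is a hitting set instance with $N=n^{1+o(1)}$ and $m=N^{o(1)}$. It is built in $n^{1+o(1)}$ time. A binary search on $\rho$, followed by a binary search on the candidates $x$, finds an optimal center with $O(\log n)$ calls.
\end{proof}

\end{document}
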